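\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\ms}{\mathscr}
\newcommand{\e}{\varepsilon}
\newcommand{\hC}{\widehat C}

\begin{document}

\begin{frontmatter}
\title{Stochastic differential games in extensive form:\\ An exact representation on stochastic decision forests}
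\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic differential games in weak formulation are shown to have an exact, well-posed extensive form in continuous time. A single lottery, the same for all games of a given signal dimension, selects a rule by which the signal responds to the drift. In every scenario and after every history, every profile of closed-loop strategies then induces exactly one outcome. No grid, inertia, continuity or measurability condition is imposed on the agents for this. Whenever Girsanov's theorem assigns a law to the profile, the outcome has that law. This is a version of Kuhn's theorem for a Brownian ``nature'', and it covers Tsirelson's equation, private signals, and hidden states with controlled volatility. For repeated games with diffusion signals, such a representation exists if and only if the covariance is uncontrolled and the actions move the drift only within its range.
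\end{abstract}

\begin{keyword}
Extensive form games \sep Stochastic differential games \sep Imperfect monitoring \sep Weak solutions \sep Kuhn's theorem
\JEL C73 \sep D81
\MSC[2020] 91A15 \sep 91A18 \sep 60H10
\end{keyword}
\end{frontmatter}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper addresses the question whether a stochastic differential game is a game in extensive form. In an extensive form, a strategy is an arbitrary assignment of choices to information sets, and the rules must turn every profile of strategies into exactly one outcome (see \cite{AR2005,AR2016}). In continuous time this requirement is notoriously hard to meet, because reactions can chase each other without a first step. The established remedies restrain the agents, by means of grids, inertia, or conditions on admissible strategies and action paths (see \cite{SS1989,St1992,BM1993,AK2015}, and \cite{KR2023} for stochastic environments).

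Brownian noise adds a second difficulty. Rapsch's stochastic decision forests \cite{RapschI} accommodate such noise by one initial lottery that selects a decision tree. That paper also identifies what is missing in the theory of stochastic differential games: strategies are admitted only if a differential equation happens to be uniquely solvable, so that the availability of a choice depends on later choices. The subsequent work \cite{RapschII,RapschT} finds that its action path formulation is well-posed precisely when time is essentially well-ordered. It therefore treats stochastic differential games through a relaxed ``stochastic process form'' and through limits of extensive forms.

The obstacle is visible in the simplest case. Let a signal $X$ have drift $\sigma(X)$, where $\sigma$ is a non-anticipating functional determined by the agents' strategies. If the lottery draws a Brownian path $B$, the outcome should solve
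\[ X_t=\int_0^t\sigma(X)_r\,\d r+B_t. \]
For bounded Markovian drift the solution is unique for almost every $B$, with a null set that depends on the drift \cite{Davie2007}. For bounded path-dependent drift there may be no adapted solution at all, by Tsirelson's example \cite{Ts1975}. The literature therefore works with the \emph{weak formulation}, in which a profile selects a Girsanov measure on path space (see, e.g.\ \cite{HL1995,Sannikov2007,PTZ2020}). This assigns payoffs to profiles, but it does not say how a play comes about. In particular, it provides no scenario in which one could ask what would have happened had an agent acted differently.

We show that the obstacle lies in the choice of the lottery. The results are as follows.
\begin{itemize}[label=--]
\item There is one standard Borel lottery over rules for the signal such that, in \emph{every} scenario, \emph{every} feedback law $\sigma$ has exactly one outcome. For every $\sigma$ to which Girsanov's theorem applies, the outcome is distributed as the weak solution (Theorem~\ref{thm:main}).
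\item Consequently, a stochastic differential game in weak formulation is the normal form of a well-posed game on the full action path forest with time axis $\R_+$ (Theorem~\ref{thm:game}). Nothing is approximated, and the payoffs, values and equilibria are exactly those of the weak formulation.
\item For repeated games with diffusion signals, the Girsanov structure is also necessary for such a representation (Theorem~\ref{thm:iff}).
\end{itemize}
Throughout, strategies react to the signal and to exogenous information, as is usual in the weak formulation. Actions themselves may be observed or recalled with a fixed positive lag, but not instantaneously. With instantaneous recall, well-posedness fails already for one agent without noise (Remark~\ref{rmk:recall}).

The idea is to put the inertia into nature instead of the agents. Nature commits to a piece of signal path and revises it only at isolated times. The difficulty is that the signal must nevertheless have exactly the drift the agents prescribe, which may oscillate on all time scales. Nature therefore keeps a hidden mode, and in high modes it corrects, with small probability and large drift, the forecasting errors made in low modes. The main step is to prove that finitely many revisions suffice. It rests on the fact that a decreasing sequence of natural numbers must stop.\smallskip

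The closest probabilistic results known to us are the germ couplings of \cite{EKRR2019,HJ2023}, under which Brownian motions with different constant drifts agree on an initial interval. Theorem~\ref{thm:main} produces such a coupling after every history and for all feedback drifts at once. Several ingredients have precedents. Mixed strategies in infinite games are modelled as in \cite{Aumann1964}. The use of well-foundedness for prediction is inspired by \cite{HT2008} and, for its definable variant, by \cite{Steel1975}. Removing a bias through a random level of refinement is the idea of \cite{RG2015}, and drifts that change under projection on the signal's filtration are studied in \cite{PRS2011}. We also need a pathwise likelihood, an auxiliary device in the tradition of \cite{Karandikar1995,Nutz2012}, which is constructed below. Apart from the definitions and the action path forest of \cite{RapschI}, only textbook results are used. The proofs are collected in the appendix.

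\section*{Notation}
\begin{itemize}[label=--]
\item $\N=\{0,1,\dots\}$; $d\ge1$ is a fixed dimension; $|J|$ = the length of an interval $J$;
\item $C$ = the continuous paths $x\colon\R_+\to\R^d$ with $x_0=0$; $\W$ = Wiener measure on $C$;
\item $\hC\supseteq C$ = the paths with a lifetime $\zeta\in(0,\infty]$, that is, paths starting at $0$ that are continuous on $[0,\zeta)$ and equal to a cemetery state $\partial$ on $[\zeta,\infty)$; the $\sigma$-algebra is generated by the coordinates;
\item $U$ = the set of all functions $u\colon\R_+\to\R^d$, called \emph{controls}; $L^0$ = the Polish space of classes of Lebesgue measurable controls, under local convergence in measure.
\end{itemize}

\section{Responses and feedback}\label{sec:responses}

In this section, the agents are summarised by the drift they impose as a function of the signal. We first determine which pure strategies of nature generate an outcome against all such drifts. Then we state that Brownian motion with controlled drift is a mixture of them.

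\subsection{Outcome generation and inertia}

\begin{definition}
A \emph{response} is a map $\varphi\colon U\to\hC$ such that, for all $t$, $\varphi(u)|_{[0,t]}$ depends only on $u|_{[0,t)}$. A \emph{feedback law} is a map $\sigma\colon\hC\to U$ such that, for all $t$, $\sigma(x)|_{[0,t]}$ depends only on $x|_{[0,t]}$. A response $\varphi$ is called
\begin{enumerate}
\item \emph{well-posed} iff for every feedback law $\sigma$ the equation $x=\varphi(\sigma(x))$ has exactly one solution $x\in\hC$;
\item \emph{inert} iff, whenever $u=u'$ on $[0,t]$, there is $\delta>0$ with $\varphi(u)=\varphi(u')$ on $[0,t+\delta]$.
\end{enumerate}
\end{definition}

The following lemma is a variant of the classical inertia arguments of \cite{St1992,BM1993}.

\begin{lemma}\label{lemma:inert}
A response $\varphi$ is well-posed iff it is inert. In that case, any two paths that satisfy $x=\varphi(\sigma(x))$ on $[0,t]$ coincide on $[0,t]$.
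\end{lemma}

In particular, the additive response $u\mapsto B+\int_0^\cdot u$ is ill-posed for every path $B$.

\subsection{One lottery for all weak solutions}

A feedback law $\sigma$ is called \emph{admissible} iff $(t,x)\mapsto\sigma(x)_t$ is Borel on $\R_+\times C$ and, for every $T$, we have $\int_0^T|\sigma(x)_t|^2\,\d t<\infty$ for $\W$-almost all $x$ and
\[ L^\sigma_T=\exp\Big(\int_0^T\sigma(x)_t\cdot\d x_t-\frac12\int_0^T|\sigma(x)_t|^2\,\d t\Big) \]
has mean one under $\W$. For instance, every bounded Borel feedback law is admissible. By Girsanov's theorem, $L^\sigma_T\cdot\W$ is then the law on $[0,T]$ of the weak solution of $\d X=\sigma(X)\,\d t+\d B$.

Let $\Omega_1=C\times[0,1)^\N$, with its Borel $\sigma$-algebra and the probability $\P_1=\W\otimes\mathrm{Leb}^{\N}$.

\begin{thm}\label{thm:main}
There is a map $\Phi\colon\Omega_1\times U\to\hC$ with the following properties.
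\begin{enumerate}
\item\label{main.1} For every $\omega_1\in\Omega_1$, $\Phi(\omega_1,\cdot)$ is an inert response. Hence, for every feedback law $\sigma$, there is exactly one path $X^\sigma(\omega_1)$ solving $x=\Phi(\omega_1,\sigma(x))$.
\item\label{main.2} Let $(\sigma_{\omega_0})$ be a family of feedback laws indexed by a measurable space $\Omega_0$, such that $\sigma_{\omega_0}(x)_t$ is jointly measurable on $\R_+\times\Omega_0\times C$. Then $(\omega_0,\omega_1)\mapsto X^{\sigma_{\omega_0}}(\omega_1)$ is measurable.
\item\label{main.3} If $\sigma$ is admissible, then $X^\sigma\in C$ almost surely and, for every $T$, the law of $X^\sigma$ on $[0,T]$ under $\P_1$ is $L^\sigma_T\cdot\W$.
\end{enumerate}
\end{thm}

The instruction ``add an independent Brownian increment to the current drift'' is a behaviour strategy of nature. The theorem says that it is equivalent, against all admissible opponents, to a mixture of pure strategies each of which can be played against every opponent. In this sense it extends Kuhn's theorem \cite{Kuhn1953} to continuous time. The cemetery serves only to complete the rules, as it must for exploding drifts. It is almost surely never reached under an admissible law.

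\begin{remark}\label{rmk:hidden}
There is no conflict with Tsirelson's example, since the Brownian motion $X^\sigma-\int_0^\cdot\sigma(X^\sigma)$ depends on $\sigma$ and is not a coordinate of the lottery. Something of this kind is unavoidable. Consider any lottery over well-posed responses, and let $X$ and $X'$ be the signals under the controls $0$ and $e\,1_{(0,\infty)}$, where $e\neq0$. By Lemma~\ref{lemma:inert}, they agree up to a positive time $\rho$. Hence, $X_t$ and $X'_t-et$ cannot be continuous local martingales in a common filtration, for then $e\,(t\wedge\rho)$ would be one.
\end{remark}

\section{The lottery}\label{sec:lottery}

In this section, $\Phi$ is constructed. The likelihood of the control is cut into countably many positive slices, each depending on the control only through forecasts made in advance. Nature follows one slice at a time, and changes slice only when the cuts are moved.

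A \emph{history} is a triple $(t,x,u)\in\R_+\times C\times U$. It is called \emph{square integrable} iff $u|_{[0,t)}$ is Lebesgue measurable and square integrable. The objects attached to a history in Subsections~\ref{subs:forecasts} to~\ref{subs:modes} are functions on $[0,t]$ or subsets of $[0,t]$. \emph{Their restrictions to $[0,s]$ depend only on $x|_{[0,s]}$ and on the class of $u|_{[0,s)}$, and not on $t\ge s$.} This is evident from the definitions and is used throughout.

\subsection{Forecasts}\label{subs:forecasts}

Fix a square integrable history, and put $u=0$ at negative times. For $n\in\N$, let
\[ A_nu(s)=2^n\int_{(i-1)2^{-n}}^{i2^{-n}}u(r)\,\d r\quad\text{for } i2^{-n}\le s<(i+1)2^{-n},
\qquad E_n(s)=\int_0^s\sup_{l\ge n}|u(r)-A_lu(r)|^2\,\d r. \]
By the Hardy--Littlewood maximal inequality, $E_n$ is finite and continuous. By Lebesgue's differentiation theorem and dominated convergence, $E_n(s)\downarrow0$ as $n\to\infty$.

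For $m\ge1$, let $\e_m=2^{-12m}$. Starting with $t^m_0=0$, define
\[ n^m_j=\min\{n\mid E_n(t^m_j)<\e_{m+1}\},\qquad
t^m_{j+1}=\min\{s>t^m_j\mid E_{n^m_j}(s)-E_{n^m_j}(t^m_j)=\e_m\}, \]
as long as such a time exists. The interval from $t^m_j$ to $t^m_{j+1}$ is called an \emph{$m$-period} with \emph{resolution} $n^m_j$. The last period may be incomplete. Each complete $m$-period raises $E_0$ by at least $\e_m$, so there are at most $E_0(t)/\e_m$ of them. The \emph{$m$-th forecast} is the right-continuous step function
\[ u^m(s)=A_{n^m_j}u(s),\qquad t^m_j\le s<t^m_{j+1}. \]
Thus a resolution is kept until its error budget $\e_m$ is spent. It is then replaced by one whose error over the entire past is below the next smaller budget. We also set $u^0=0$.

Each forecast is used at two \emph{levels}, which take turns. For $k\in\N$, let $m(k)=\lceil k/2\rceil$, and for $k\ge1$ let
\[ S^k=\{t^{m(k)}_j\mid j\ge1,\ j\equiv k \bmod 2\} \]
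be the finite set of \emph{scheduled times} of level $k$. The next lemma is the heart of the construction.

\begin{lemma}\label{lemma:descent}
For no $k\ge1$ is there an infinite sequence $s_k\ge s_{k+1}\ge\dots$ with $s_i\in S^i$ for all $i\ge k$.
\end{lemma}

\subsection{The likelihood of a history}\label{subs:likelihood}

For $k\ge1$, let
\[ \ell^k_s=\int_0^su^{m(k)}\cdot\d x-\frac12\int_0^s|u^{m(k)}|^2\,\d r, \]
where the first integral is a finite sum. Define
\begin{equation}\label{eq:Lambda}
\Lambda^k_s=\begin{cases}\ell^k_s,&\text{if }S^k\cap[0,s]=\emptyset,\\
\Lambda^{k+1}_r+\ell^k_s-\ell^k_r,&\text{if }r=\max(S^k\cap[0,s]).\end{cases}
\end{equation}
By Lemma~\ref{lemma:descent}, this recursion terminates for every $k$ and $s$. The history is called \emph{regular} iff it is square integrable and $\Lambda^k$ converges uniformly on $[0,t]$ to a continuous function $\lambda$. In that case, we put $D^k=\ell^k-\lambda$. Histories at time $0$ are regular. If $(t,x,u)$ is regular, then so is $(s,x,u)$ for $s\le t$.

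\begin{lemma}\label{lemma:likelihood}
Let $X$ be a Brownian motion with respect to some filtration, and let $u$ be progressively measurable and almost surely locally square integrable. Then, almost surely, the following holds for every $T$.
\begin{enumerate}
\item\label{lik.1} The history $(T,X,u)$ is regular, and $\lambda=\int_0^\cdot u\cdot\d X-\frac12\int_0^\cdot|u|^2\,\d r$.
\item\label{lik.2} For all sufficiently large $k$, we have $|D^k_s-D^k_r|\le2\cdot8^{-k/2}$ whenever $r\le s\le T$ and $(r,s)\cap S^k=\emptyset$.
\end{enumerate}
\end{lemma}

\subsection{Modes}\label{subs:modes}

Fix a regular history, and let $\eta_k=2^{-k-2}$. The \emph{reset times} $\rho^k_1<\rho^k_2<\dots$ of level $k\ge1$ are defined by $\rho^k_0=0$ and
\[ \rho^k_{i+1}=\min\{s>\rho^k_i\mid s\in S^k\text{ or }|D^k_s-D^k_{\rho^k_i}|=\eta_k\}, \]
as long as such a time exists. They are finite in number, since $D^k$ is uniformly continuous on $[0,t]$. Let $g^0=0$, and
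\[ g^k_s=\exp\big(-4\eta_k+D^k_s-D^k_{\rho^k_i}\big),\qquad\rho^k_i\le s<\rho^k_{i+1}. \]
Level $0$ has no reset times. To each \emph{mode} $k\ge1$ we attach the intervals
\[ J^k_s=[g^{k-1}_s,g^k_s),\qquad J^k_{s-}=[g^{k-1}_{s-},g^k_{s-}), \]
and we write $q_s(k,k')=|J^k_{s-}\cap J^{k'}_s|$. The finite set $R^k\subseteq(0,t]$ of \emph{review times} of mode $k$ consists of the reset times of the levels $k-1$ and $k$, and of the jump times of $u^{m(k-1)}$ and $u^{m(k)}$.

Given a mode $k$ and a time $\tau\le t$, let $p=u^{m(k)}(\tau)$ and $p'=u^{m(k-1)}(\tau)$. For $s\ge\tau$ and $z\in\R^d$, write $e_p(s,z)=\exp\big(p\cdot(z-x_\tau)-\frac12|p|^2(s-\tau)\big)$, and define
\begin{align*}
h(s,z)&=e^{\lambda_\tau}\big(g^k_\tau\,e_p(s,z)-g^{k-1}_\tau\,e_{p'}(s,z)\big),\\
V(s,z)&=p+\frac{\kappa(s,z)}{1-\kappa(s,z)}\,(p-p'),\qquad
\kappa(s,z)=\min\Big\{e^{-\eta_k},\ \frac{g^{k-1}_\tau\,e_{p'}(s,z)}{g^k_\tau\,e_p(s,z)}\Big\}.
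\end{align*}
We call $V$ the \emph{field} of mode $k$ at $\tau$. It is bounded and Lipschitz, and it is determined by the history at $\tau$. The function $h$ solves $\partial_sh+\frac12\Delta h=0$.

\begin{lemma}\label{lemma:modes}
For every regular history, we have:
\begin{enumerate}
\item\label{modes.1} The intervals $J^k_s$, $k\ge1$, are non-empty and partition $[0,1)$. The same is true for the $J^k_{s-}$.
\item\label{modes.2} If $k\neq k'$ and $q_s(k,k')>0$, then $|k-k'|=1$ and $s$ is a reset time of level $\min\{k,k'\}$. In particular, $s\in R^k\cap R^{k'}$.
\item\label{modes.3} If $\tau\le s\le t$ and $R^k\cap(\tau,s]=\emptyset$, then $e^{\lambda_s}|J^k_s|=h(s,x_s)$ and $\nabla h(s,x_s)=h(s,x_s)V(s,x_s)$.
\end{enumerate}
\end{lemma}

\subsection{Nature's response}\label{subs:response}

Let $\omega_1=(w,\xi)\in C\times[0,1)^\N$ and $u\in U$. We define times $\tau_j$, modes $K_j$ and \emph{plans} $y^j\in C$. Start with $\tau_0=0$, $y^{-1}=0$, and the mode $K_0$ such that $\xi_0\in J^{K_0}_0$. Suppose that $\tau_j<\infty$, $K_j$ and $y^{j-1}$ are given and that $(\tau_j,y^{j-1},u)$ is regular.
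\begin{itemize}[label=--]
\item \textbf{Plan.} Let $V_j$ be the field of mode $K_j$ at $\tau_j$. Let $y^j$ agree with $y^{j-1}$ on $[0,\tau_j]$ and be the unique solution of
\begin{equation}\label{eq:plan}
y^j_s=y^j_{\tau_j}+w_s-w_{\tau_j}+\int_{\tau_j}^sV_j(r,y^j_r)\,\d r,\qquad s\ge\tau_j.
\end{equation}
\item \textbf{Review.} Let $\tau_{j+1}$ be the least $t>\tau_j$ such that $(t,y^j,u)$ is regular and $t\in R^{K_j}$. If there is such a $t$, then there is a least one, because a regular history has finitely many review times for each mode. Otherwise, let $\tau_{j+1}=\tau_{j+2}=\dots=\infty$ and stop.
\item \textbf{New mode.} With $t=\tau_{j+1}$, define $K_{j+1}$ by
\begin{equation}\label{eq:newmode}
g^{K_j-1}_{t-}+\xi_{j+1}\,|J^{K_j}_{t-}|\ \in\ J^{K_{j+1}}_t.
\end{equation}
\end{itemize}
With $\tau_\infty=\sup_j\tau_j$, set
\[ \Phi(\omega_1,u)=y^j\ \text{ on }[\tau_j,\tau_{j+1}),\qquad\Phi(\omega_1,u)=\partial\ \text{ on }[\tau_\infty,\infty). \]

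Inertia holds because a plan is followed for a positive time, whatever the control does. What requires proof is that no probability escapes to infinitely many reviews. To formulate this, fix a regular history $(T,x,u)$ and \emph{read} the modes along the given path $x$. That is, let $K_0$ be as above, let $\tau_{j+1}$ be the first element of $R^{K_j}$ after $\tau_j$, and let $K_{j+1}$ be given by \eqref{eq:newmode}. Let $\nu\le\infty$ be the number of reviews in $(0,T]$. If $\nu<\infty$, let
\[ \Pi=\frac{|J^{K_\nu}_T|}{|J^{K_\nu}_{\tau_\nu}|}\ \prod_{j=0}^{\nu-1}\frac{|J^{K_j}_{\tau_{j+1}-}|}{|J^{K_j}_{\tau_j}|}. \]

\begin{proposition}\label{prop:balance}
Let $(T,x,u)$ be a regular history such that, for all sufficiently large $k$, every reset time of level $k$ is scheduled. Then
\[ \int\Pi\,1_{\{\nu<\infty\}}\ \mathrm{Leb}^\N(\d\xi)=1. \]
\end{proposition}

The proof reverses time. A mode that came down from infinity would cross the levels at a sequence of times excluded by Lemma~\ref{lemma:descent}. Theorem~\ref{thm:main} follows from this proposition and Girsanov's theorem.

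\section{Stochastic differential games}\label{sec:games}

In this section, the lottery is used to equip the action path forest with information sets and choices. We then state the representation theorem, give examples, and determine the limits of the result.

\subsection{Game data and the forest}

\begin{definition}
\emph{Game data} consist of:
\begin{enumerate}
\item a finite non-empty set $I$ of agents and separable metric spaces $\A^i$, each with at least two elements, with product $\A$;
\item a probability space $(\Omega_0,\ms E_0,\P_0)$, carrying types, randomisation devices and any other exogenous noise;
\item a \emph{drift} $\mu\colon\Omega_0\times\hC\times\A^{\R_+}\to U$ such that $\mu_t(\omega_0,x,f)$ depends on $x$ and $f$ only through their restrictions to $[0,t]$ and, for every $f$, is jointly measurable in $(t,\omega_0,x)\in\R_+\times\Omega_0\times C$;
\item for $i\in I$ and $t\in\R_+$, a measurable \emph{observation map} $o^i_t\colon\Omega_0\times\hC\to O^i_t$ into some measurable space, depending on $x$ only through $x|_{[0,t]}$.
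\end{enumerate}
A \emph{strategy} of $i$ is an arbitrary family of maps $s^i_t\colon O^i_t\to\A^i$, $t\in\R_+$.
\end{definition}

The value of $o^i_t$ is everything $i$ knows at time $t$. For example, it may consist of a private type and the past of some coordinates of $x$. A profile $s$ determines action paths and feedback laws
\[ \alpha^s_t(\omega_0,x)=\big(s^i_t(o^i_t(\omega_0,x))\big)_{i\in I},\qquad
\sigma^s_{\omega_0}(x)=\mu\big(\omega_0,x,\alpha^s(\omega_0,x)\big). \]
The profile is called \emph{admissible} iff $\sigma^s$ is jointly measurable on $\R_+\times\Omega_0\times C$ and $\sigma^s_{\omega_0}$ is admissible for $\P_0$-almost all $\omega_0$. The \emph{weak formulation} assigns to such a profile the probability $\P^s$ on $\Omega_0\times C$ under which $\omega_0$ has law $\P_0$ and, given $\omega_0$, $x$ is the weak solution with drift $\sigma^s_{\omega_0}$. Payoffs are $\P^s$-expectations of functions of $(\omega_0,x,\alpha^s(\omega_0,x))$.\smallskip

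Let $\Omega=\Omega_0\times\Omega_1$ carry the product $\sigma$-algebra and $\P=\P_0\otimes\P_1$. We use the action path stochastic decision forest of \cite[Subsection~2.4]{RapschI} with outcome set $W=\Omega\times\A^{\R_+}$. Its terminal nodes are the singletons, its moves are the sets
\[ N_t(\omega,f)=\{(\omega,f')\in W\mid f'=f\text{ on }[0,t)\}, \]
and its random moves are the maps $\mathsf N_t(f)\colon\omega\mapsto N_t(\omega,f)$. A choice $c\subseteq W$ is available at the nodes in
\[ P(c)=\{N\mid\text{there is a node }N'\subseteq c\text{ with }{\uparrow}N={\uparrow}N'\setminus{\downarrow}c\}, \]
where ${\uparrow}N$ is the set of nodes containing $N$, and ${\downarrow}c$ is the set of nodes contained in $c$.

For $\omega=(\omega_0,\omega_1)$ and $f\in\A^{\R_+}$, Theorem~\ref{thm:main} provides a unique \emph{signal} $X(\omega,f)$ solving
\[ x=\Phi\big(\omega_1,\mu(\omega_0,x,f)\big). \]
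It is measurable in $\omega$. By Lemma~\ref{lemma:inert}, its restriction to $[0,t]$ depends only on the move $N_t(\omega,f)$. Hence, so does the observation $Y^i_t(\omega,f)=o^i_t(\omega_0,X(\omega,f))$. For $y\in O^i_t$ and $a\in\A^i$, define the \emph{information set} and the \emph{choice}
\[ H^i_t(y)=\{N_t(\omega,f)\mid Y^i_t(\omega,f)=y\},\qquad
c^i_t(y,a)=\{(\omega,f)\mid Y^i_t(\omega,f)=y,\ f^i(t)=a\}, \]
discarding empty ones. The exogenous information of $i$ at $\mathsf N_t(f)$ is the $\sigma$-algebra generated by $Y^i_t(\cdot,f)$. The reference choices at $\mathsf N_t(f)$ are the sets $\{(\omega,f')\mid f'^i(t)\in G\}$, for non-empty Borel sets $G\subsetneq\A^i$.

\begin{lemma}\label{lemma:choices}
For all $i\in I$ and $t\in\R_+$, we have:
\begin{enumerate}
\item $P(c^i_t(y,a))=H^i_t(y)$ for all $y$ and $a$.
\item If $s^i_t$ is measurable, then $\bigcup_yc^i_t(y,s^i_t(y))$ is an adapted choice in the sense of \cite[Definition~4.2]{RapschI}, and it is available at every random move $\mathsf N_t(f)$.
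\end{enumerate}
\end{lemma}

Thus the information sets of an agent partition the moves, and the agent's choices available at a move split it into disjoint parts. A strategy selects one available choice at each information set, and every such selection is a strategy. Availability does not depend on anything that happens later.

\subsection{The representation theorem}

\begin{thm}\label{thm:game}
For arbitrary game data, the following holds.
\begin{enumerate}
\item\label{game.1} For every profile $s$ and every move $N_t(\omega,f_0)$, there is exactly one outcome $(\omega,f)\in N_t(\omega,f_0)$ that follows $s$ from $t$ on, that is,
\[ f^i(r)=s^i_r\big(Y^i_r(\omega,f)\big)\qquad\text{for all }r\ge t\text{ and }i\in I. \]
\item\label{game.2} Let $(\omega,f^s(\omega))$ be the outcome that $s$ induces from the root, and let $X^s(\omega)=X(\omega,f^s(\omega))$. Then $f^s=\alpha^s(\omega_0,X^s)$. If $s$ is admissible, then $(\omega_0,X^s)$ is measurable and has law $\P^s$ under $\P$.
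\end{enumerate}
In particular, for any payoff functions, every admissible profile has the same expected payoffs in the extensive form as in the weak formulation.
\end{thm}

The two games therefore have the same values, saddle points and Nash equilibria, over any class of strategies for which the weak formulation is defined. Conditional payoffs given an agent's observations agree almost surely as well, being determined by the joint law. Admissibility is needed only to compute expectations. It plays no role in the generation of outcomes.

\subsection{Examples}

Fix $a_0\in\A$. For an action path $f$, let $\bar f(t)=f(t)$ if $f|_{[0,t]}$ is Borel, and $\bar f(t)=a_0$ otherwise. Then $\bar f$ is always Borel, it depends on $f$ in a non-anticipating way, and $\bar f=f$ for Borel $f$. In the examples, the drift is set to zero from the lifetime of $x$ on.

\begin{example}\label{ex:standard}
Let $\mu_t(\omega_0,x,f)=b(t,\omega_0,x,\bar f(t))$, where $b$ is bounded, measurable and non-anticipating in $x$. Then every profile with jointly measurable $\alpha^s$ is admissible. This includes repeated games with Brownian public monitoring as in \cite{Sannikov2007}, their versions with private monitoring, and Tsirelson's equation.
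\end{example}

\begin{example}\label{ex:hidden}
Let $\Omega_0$ carry a Brownian motion $B^0$. Consider a state $Z$, with given initial value, that obeys
\[ \d Z_t=\beta(t,Z_t,\bar f(t))\,\d t+\gamma(t,Z_t,\bar f(t))\,\d(B^0,x)_t, \]
and let $\mu_t=b(t,Z_t,\bar f(t))$. Here $\beta$, $\gamma$ and $b$ are bounded and Borel, and $\beta$ and $\gamma$ are Lipschitz in the state, uniformly in the other variables. The state can be defined as one non-anticipating functional of $(\omega_0,x,f)$, so that these are game data (see the appendix).

If $\beta$ and $\gamma$ do not depend on the actions, then $Z$ is a functional of $(\omega_0,x)$ and may be observed. This is the classical weak formulation with state-dependent volatility, as in \cite{HL1995}. In general, $Z$ is a hidden state with controlled and possibly degenerate volatility, which is seen through the signal. This is the filtering situation proposed in \cite[Subsection~3.4]{RapschI}.
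\end{example}

\subsection{Limits of the representation}

Consider a repeated game with a public signal that, under the action profile $a\in\A$, has drift $b(a)\in\R^d$ and covariance matrix $\Gamma(a)$, with $b$ bounded and Borel. Call $(b,\Gamma)$ \emph{representable} iff there are a probability space $\Omega$ and a map $X\colon\Omega\times\A^{\R_+}\to\hC$, with $X(\omega,f)|_{[0,t]}$ depending only on $\omega$ and $f|_{[0,t)}$, such that:
\begin{enumerate}[(a)]
\item in every scenario, every profile of strategies based on the past of the signal induces exactly one action path;
\item if $f$ is equal to $a$ on $(0,\infty)$, then $X(\cdot,f)$ is a Brownian motion with drift $b(a)$ and covariance $\Gamma(a)$.
\end{enumerate}

\begin{thm}\label{thm:iff}
$(b,\Gamma)$ is representable iff $\Gamma$ is constant and $b(a)-b(a')$ lies in the range of $\Gamma$ for all $a,a'\in\A$. In that case, the representation can be chosen such that every jointly measurable profile induces the law of the weak solution.
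\end{thm}

\begin{remark}\label{rmk:recall}
Part~\ref{game.1} of Theorem~\ref{thm:game} remains true if $o^i_t$ may also depend on all actions up to time $t-\delta$, for a fixed $\delta>0$. Indeed, $\alpha^s(\omega_0,x)$ is then defined by recursion over intervals of length $\delta$, and the rest of the proof is unchanged. Some restriction of this kind is necessary, for the classical reason given in \cite{SS1989}: the rule ``choose $0$ at time $0$, and at $t>0$ choose $1$ iff $0$ was chosen throughout $[0,t)$'' has no outcome.
\end{remark}

This also locates the result relative to \cite{RapschII,RapschT}. Our form is built from the forests, exogenous information and adapted choices of \cite{RapschI}, and it is well-posed in the sense that all profiles induce unique outcomes after all histories. We do not claim the further axioms of \cite{RapschII}. In particular, strong separation fails, as two action paths on $\R_+$ need not have a first instant of disagreement. Theorem~\ref{thm:game} shows that this axiom can be dispensed with when actions are monitored through Brownian noise.

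\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

The weak formulation of a stochastic differential game describes a game with complete rules. There is a lottery over decision trees in which the agents act at every instant, combine their local choices freely, and always produce exactly one outcome. The laws of the outcomes are the Girsanov laws. Neither a well-ordered time axis nor a passage to the limit is required. The inertia that outcome generation demands can be borne entirely by nature, and it leaves no trace in the distribution of anything the agents observe.

For repeated games with diffusion signals, the boundary of this phenomenon is exact: a representation exists iff no two action profiles can be told apart instantly. Whether the same criterion governs signals with infinitely many jumps in bounded time is not decided here.

\begin{thebibliography}{99}
\bibitem{AK2015} C.~Al\'os-Ferrer and J.~Kern. Repeated games in continuous time as extensive form games. \emph{J. Math. Econom.}, 61:34--57, 2015.
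\bibitem{AR2005} C.~Al\'os-Ferrer and K.~Ritzberger. Trees and decisions. \emph{Econom. Theory}, 25:763--798, 2005.
\bibitem{AR2016} C.~Al\'os-Ferrer and K.~Ritzberger. \emph{The Theory of Extensive Form Games}. Springer, 2016.
\bibitem{Aumann1964} R.~J. Aumann. Mixed and behavior strategies in infinite extensive games. In \emph{Advances in Game Theory}, 627--650. Princeton University Press, 1964.
\bibitem{BM1993} J.~Bergin and W.~B. MacLeod. Continuous time repeated games. \emph{Internat. Econom. Rev.}, 34:21--37, 1993.
\bibitem{Davie2007} A.~M. Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.}, 2007:rnm124.
\bibitem{EKRR2019} P.~A. Ernst, W.~S. Kendall, G.~O. Roberts, and J.~S. Rosenthal. MEXIT: Maximal un-coupling times for stochastic processes. \emph{Stochastic Process. Appl.}, 129:355--380, 2019.
\bibitem{HL1995} S.~Hamad\`ene and J.-P. Lepeltier. Zero-sum stochastic differential games and backward equations. \emph{Systems Control Lett.}, 24:259--263, 1995.
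\bibitem{HT2008} C.~S. Hardin and A.~D. Taylor. A peculiar connection between the axiom of choice and predicting the future. \emph{Amer. Math. Monthly}, 115:91--96, 2008.
\bibitem{HJ2023} S.~Hummel and A.~Q. Jaffe. Constructing maximal germ couplings of Brownian motions with drift. arXiv:2309.16922, 2023.
\bibitem{KR2023} Y.~Kamada and N.~Rao. Strategies in stochastic continuous-time games. Working paper UTMD-040, University of Tokyo, 2023.
\bibitem{Karandikar1995} R.~L. Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.}, 57:11--18, 1995.
\bibitem{Kechris1995} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{Kuhn1953} H.~W. Kuhn. Extensive games and the problem of information. In \emph{Contributions to the Theory of Games II}, 193--216. Princeton University Press, 1953.
\bibitem{Nutz2012} M.~Nutz. Pathwise construction of stochastic integrals. \emph{Electron. Commun. Probab.}, 17(24):1--7, 2012.
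\bibitem{PTZ2020} D.~Possama\"i, N.~Touzi, and J.~Zhang. Zero-sum path-dependent stochastic differential games in weak formulation. \emph{Ann. Appl. Probab.}, 30:1415--1457, 2020.
\bibitem{PRS2011} V.~Prokaj, M.~R\'asonyi, and W.~Schachermayer. Hiding a constant drift. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47:498--514, 2011.
\bibitem{RapschI} E.~E. Rapsch. Decision making in stochastic extensive form I: Stochastic decision forests. arXiv:2404.12332, 2024.
\bibitem{RapschII} E.~E. Rapsch. Decision making in stochastic extensive form II: Stochastic extensive forms and games. arXiv:2411.17587, 2024.
\bibitem{RapschT} E.~E. Rapsch. \emph{On the Foundations of Dynamic Games and Probability: Decision Making in Stochastic Extensive Form}. Doctoral thesis, Technische Universit\"at Berlin, 2025. arXiv:2508.04752.
\bibitem{RY1999} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.
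\bibitem{RG2015} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63:1026--1043, 2015.
\bibitem{Sannikov2007} Y.~Sannikov. Games with imperfectly observable actions in continuous time. \emph{Econometrica}, 75:1285--1329, 2007.
\bibitem{SS1989} L.~K. Simon and M.~B. Stinchcombe. Extensive form games in continuous time: Pure strategies. \emph{Econometrica}, 57:1171--1214, 1989.
\bibitem{Steel1975} J.~Steel. Descending sequences of degrees. \emph{J. Symbolic Logic}, 40:59--61, 1975.
\bibitem{St1992} M.~B. Stinchcombe. Maximal strategy sets for continuous-time game theory. \emph{J. Econom. Theory}, 56:235--265, 1992.
\bibitem{Ts1975} B.~S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.}, 20:416--418, 1975.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Section~\ref{sec:responses}}

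Theorem~\ref{thm:main} is proved at the end of the next subsection.

\begin{proof}[Proof of Lemma~\ref{lemma:inert}]
(Ad uniqueness):~ Let $\varphi$ be inert, and let $x$ and $x'$ solve the equation on $[0,t]$. Let $r$ be the supremum of all $s\le t$ with $x=x'$ on $[0,s]$. Then $\sigma(x)=\sigma(x')$ on $[0,r)$. Hence, $x=x'$ on $[0,r]$, and so $\sigma(x)=\sigma(x')$ on $[0,r]$. If $r<t$, inertia would extend the agreement of $x$ and $x'$ beyond $r$. Thus $r=t$.\smallskip

(Ad existence):~ Let $\varphi$ be inert. Let $r$ be the supremum of all $t$ such that some path $x^t$ solves the equation on $[0,t]$; the time $t=0$ qualifies. By uniqueness, there is $u\in U$ with $u=\sigma(x^t)$ on $[0,t]$ for all $t<r$. The path $x=\varphi(u)$ agrees with $x^t$ on $[0,t]$ for $t<r$, whence $\sigma(x)=u$ on $[0,r)$. If $r=\infty$, then $x$ is a solution.

Suppose that $r<\infty$, and let $u'=\sigma(x)$ and $x'=\varphi(u')$. As $u'=u$ on $[0,r)$, we have $x'=x$ on $[0,r]$, and therefore $\sigma(x')=u'$ on $[0,r]$. By inertia, $\varphi(\sigma(x'))=\varphi(u')=x'$ on some $[0,r+\delta]$. This contradicts the definition of $r$.\smallskip

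(Ad converse):~ If $\varphi$ is not inert, there are $u,u'$ that agree on some $[0,t]$ while $x=\varphi(u)$ and $x'=\varphi(u')$ agree on no $[0,s]$ with $s>t$. Let $\sigma(y)_s=u'_s$ if $y=x'$ on $[0,s]$, and $\sigma(y)_s=u_s$ otherwise. This is a feedback law with $\sigma(x')=u'$ and $\sigma(x)=u$. Hence, $x$ and $x'$ are two different solutions.
\end{proof}

\subsection{Section~\ref{sec:lottery}}

\begin{proof}[Proof of Lemma~\ref{lemma:descent}]
Suppose there were such a sequence, and let $2m-1\ge k$. Both $s_{2m}$ and $s_{2m-1}$ are of the form $t^m_j$, with indices $j$ of different parity. Hence, $s_{2m}<s_{2m-1}$, and the $m$-period beginning at $s_{2m}$ is complete by time $s_{2m-1}$. Denote its resolution by $n(m)$.

For the same reason, the $(m+1)$-period beginning at $s_{2m+2}$ is complete by time $s_{2m+1}\le s_{2m}$. It has spent its budget, so that
\[ E_{n(m+1)}(s_{2m})\ge\e_{m+1}. \]
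On the other hand, $E_{n(m)}(s_{2m})<\e_{m+1}$ by the definition of the resolution. As $E_n$ decreases in $n$, we obtain $n(m)>n(m+1)$ for all large $m$. This is impossible in $\N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:likelihood}]
We work with the usual augmentation of the filtration. It suffices to treat a fixed $T\in\N$. The $t^m_j$, taken to be $\infty$ if they do not exist, are stopping times, and $u^m$ is adapted and right-continuous. Let $\ell=\int_0^\cdot u\cdot\d X-\frac12\int_0^\cdot|u|^2\,\d r$.

By construction, the integral of $|u^m-u|^2$ over any $m$-period is at most $\e_m$. A continuous local martingale that starts at $0$ and has total quadratic variation at most $\e$ exceeds $c$ in absolute value with probability at most $2\exp(-c^2/(2\e))$ (see \cite[Chapter~IV]{RY1999}). Therefore, for all $m$ and $j$,
\[ \P\Big(\sup_{s\ge0}\Big|\int_0^s1_{[t^m_j,t^m_{j+1})}\,(u^m-u)\cdot\d X\Big|>2^{-4m}\Big)\le2\exp(-2^{4m-1}). \]
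These bounds are summable over $m\ge1$ and $j<2^{24m}$. At most $1+2^{12m}E_0(T)$ of the $m$-periods meet $[0,T]$, which is less than $2^{24m}$ for large $m$. Moreover, over the part of any $m$-period within $[0,T]$,
\[ \int\big||u^m|^2-|u|^2\big|\,\d r\le\e_m+2\sqrt{\e_m}\,\|u\|_{L^2[0,T]}. \]
By the Borel--Cantelli lemma, almost surely, for all large $k$ and with $m=m(k)$, the oscillation of $\ell^k-\ell$ on each closed $m$-period within $[0,T]$ is at most
\[ 2\cdot2^{-4m}+2^{-12m}+2^{-6m}\|u\|_{L^2[0,T]}\le8^{-m}\le8^{-k/2}. \]
An interval $[r,s]$ with $(r,s)\cap S^k=\emptyset$ is covered by two adjacent closed $m(k)$-periods. Hence, for all large $k$ and all such intervals in $[0,T]$,
\[ (\ast)\qquad|(\ell^k-\ell)_s-(\ell^k-\ell)_r|\le2\cdot8^{-k/2}. \]

Unfolding \eqref{eq:Lambda} expresses $\Lambda^k_s-\ell_s$ as a finite sum with at most one term for each level $i\ge k$. That term is an increment of $\ell^i-\ell$ over an interval whose interior misses $S^i$. Thus, for large $k$,
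\[ \sup_{s\le T}|\Lambda^k_s-\ell_s|\le\sum_{i\ge k}2\cdot8^{-i/2}, \]
which tends to zero. This proves Part~\ref{lik.1}, and then $(\ast)$ is Part~\ref{lik.2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:modes}]
For $k\ge1$, both $\log g^k_s$ and $\log g^k_{s-}$ lie in $[-5\eta_k,-3\eta_k]$. Since $\eta_{k-1}=2\eta_k$, these ranges are pairwise disjoint and increase to $0$, and
\[ (\ast)\qquad g^{k-1}_s/g^k_s\le e^{-\eta_k}. \]
This proves Part~\ref{modes.1}. It also shows that $J^k_{s-}$ and $J^{k'}_s$ are disjoint if $|k-k'|\ge2$. If $J^k_{s-}$ meets $J^{k+1}_s$, or $J^{k+1}_{s-}$ meets $J^k_s$, then $g^k_s\neq g^k_{s-}$. As $g^k$ is continuous except at reset times of level $k$, Part~\ref{modes.2} follows.

In the situation of Part~\ref{modes.3}, level $k$ is not reset in $(\tau,s]$, and $u^{m(k)}=p$ on $[\tau,s]$. As $\lambda+D^k=\ell^k$, we get
\[ e^{\lambda_s}g^k_s=e^{\lambda_\tau}g^k_\tau\exp(\ell^k_s-\ell^k_\tau)=e^{\lambda_\tau}g^k_\tau\,e_p(s,x_s). \]
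The same holds for $k-1$ and $p'$, trivially so if $k=1$. Subtraction gives the first identity. By $(\ast)$, the minimum defining $\kappa(s,x_s)$ equals its second entry. Hence, at $(s,x_s)$, we have $\nabla h/h=(p-\kappa p')/(1-\kappa)=V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Call \emph{itinerary} a finite sequence $(k_0,s_1,k_1,\dots,s_n,k_n)$ of modes and times $0=s_0<s_1<\dots<s_n\le T$ such that
\[ s_j\in R^{k_{j-1}}\cap R^{k_j},\qquad R^{k_{j-1}}\cap(s_{j-1},s_j)=\emptyset\quad(1\le j\le n),\qquad R^{k_n}\cap(s_n,T]=\emptyset. \]
There are countably many itineraries.\smallskip

(Ad forward weights):~ By Lemma~\ref{lemma:modes}, Part~\ref{modes.2}, the event $\{\nu<\infty\}$ is, up to a null set of $\xi$, the disjoint union over all itineraries of the events that $(K_0,\tau_1,K_1,\dots,\tau_\nu,K_\nu)$ equals the itinerary. By \eqref{eq:newmode}, such an event has probability
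\[ |J^{k_0}_0|\prod_{j=1}^n\frac{q_{s_j}(k_{j-1},k_j)}{|J^{k_{j-1}}_{s_j-}|}. \]
On it, $\Pi$ is constant. Multiplying the two expressions, we find that the itinerary contributes
\[ (\dagger)\qquad|J^{k_n}_T|\prod_{j=1}^n\frac{q_{s_j}(k_{j-1},k_j)}{|J^{k_j}_{s_j}|} \]
to the integral. It remains to show that these numbers add up to one.\smallskip

(Ad backward chain):~ Consider the following Markov chain, running backwards in time. It starts in mode $k$ with probability $|J^k_T|$ and goes to the largest $s\in R^k$. There it switches to mode $k'$ with probability $q_s(k',k)/|J^k_s|$. It then goes to the largest element of $R^{k'}$ strictly below $s$, switches by the same rule, and so on. It stops when the required review time does not exist.

By Lemma~\ref{lemma:modes}, Part~\ref{modes.1}, the initial and transition weights are probabilities. We disregard transitions of probability zero. By Part~\ref{modes.2} of that lemma, if the chain stops, then it has traced an itinerary in reverse. It does so for a given itinerary with probability $(\dagger)$. So it suffices to show that the chain stops.

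Suppose it does not. Each $R^k$ is finite and the times visited decrease strictly, so each mode is visited only finitely often. Hence, the mode tends to infinity, and it does so by steps of size at most one. For all large $i$, let $s_i$ be the time at which the chain first passes from mode $i$ to mode $i+1$. Then $s_i>s_{i+1}$, and $s_i$ is a reset time of level $i$. By hypothesis, $s_i\in S^i$ for all large $i$. This contradicts Lemma~\ref{lemma:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be the map from Subsection~\ref{subs:response}.\smallskip

(Ad \ref{main.1}):~ Fix $\omega_1$, and let $u=u'$ on $[0,t)$. Mark the objects belonging to $u'$ with a prime. Whether a history at a time $s\le t$ is regular, and all objects attached to it, are the same for $u$ and $u'$. By induction on $j$, we therefore have $\tau_j\le t$ iff $\tau'_j\le t$, and in that case $(\tau_j,K_j,y^j)=(\tau'_j,K'_j,y'^j)$.

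If $\tau_j\le t$ for all $j$, then $\Phi(\omega_1,u)=\Phi(\omega_1,u')$. Otherwise, let $j$ be the last index with $\tau_j\le t$. Then both paths equal $y^j$ on $[0,\tau_{j+1}\wedge\tau'_{j+1})$, and $\tau_{j+1}\wedge\tau'_{j+1}>t$. Thus $\Phi(\omega_1,\cdot)$ is an inert response, and Lemma~\ref{lemma:inert} applies.\smallskip

(Ad \ref{main.2}):~ The objects in Subsections~\ref{subs:forecasts} to~\ref{subs:modes} are obtained by countably many operations from Lebesgue integrals, finite sums, limits, and first hitting times of closed sets by continuous functions. Hence, they are Borel functions of $(t,x,u)\in R_+\times C\times L^0$. The set of regular histories is Borel too. Indeed, the $\Lambda^k$ are right-continuous, so their uniform convergence and the uniform continuity of the limit can be tested at rational times and at $t$.

It follows that the statement ``$(t,x,u)$ is regular and $t$ is the first element of $R^k$ after $\tau$'' defines a Borel set of tuples $(\tau,k,x,u,t)$. It contains at most one $t$ for each $(\tau,k,x,u)$. By the Lusin--Souslin theorem, injective Borel maps between standard Borel spaces have Borel images and Borel inverses \cite[Section~15.A]{Kechris1995}. So the next review time is a Borel function of $(\tau,k,x,u)$. The solution of \eqref{eq:plan} is a Borel function of its data, by Picard iteration. Finally, $(\omega_0,y)\mapsto\sigma_{\omega_0}(y)$ is a measurable map $\Omega_0\times C\to L^0$, by Fubini's theorem.

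Now run the recursion of Subsection~\ref{subs:response}, using the control $\sigma_{\omega_0}(y^j)$ in place of $u$ once the plan $y^j$ has been made. By the above, this yields a path $x$ that is measurable in $(\omega_0,\omega_1)$. We have $x=y^j$ on $[0,\tau_{j+1})$, whence $\sigma_{\omega_0}(x)=\sigma_{\omega_0}(y^j)$ on that interval. By induction on $j$, the recursion with the fixed control $u=\sigma_{\omega_0}(x)$ thus produces the same times, modes and plans. Hence, $x=\Phi(\omega_1,\sigma_{\omega_0}(x))$, that is, $x=X^{\sigma_{\omega_0}}(\omega_1)$.\smallskip

(Ad \ref{main.3}):~ Let $\sigma$ be admissible and fix $T$. Consider a second copy of $C\times[0,1)^\N$, with coordinates $(X,\xi)$ and the measure $\Q=\W\otimes\mathrm{Leb}^\N$. Use the augmented filtration generated by $X$ and by $\xi$, the latter being known at time $0$. Then $X$ is a Brownian motion and $u=\sigma(X)$ is progressively measurable.

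By Lemma~\ref{lemma:likelihood}, almost surely all histories $(t,X,u)$ are regular and $e^{\lambda}=L^\sigma$. Moreover, $2\cdot8^{-k/2}<\eta_k$ for large $k$. So, by Part~\ref{lik.2} of that lemma, for large $k$ the reset times of level $k$ in $(0,T]$ are all scheduled. Hence, Proposition~\ref{prop:balance} applies to $(T,X,u)$ for $\W$-almost all $X$.

Let $\tau_j$ and $K_j$ be obtained by reading the modes along $X$. The $\tau_j$ are stopping times. Let $V_j$ be the field of mode $K_j$ at $\tau_j$. Put $v_s=V_j(s,X_s)$ for $\tau_j\le s<\tau_{j+1}$, and $v_s=0$ for $s\ge\tau_\infty$. For $s<\tau_\infty$, let
\[ M_s=\exp\Big(\int_0^sv\cdot\d X-\frac12\int_0^s|v|^2\,\d r\Big). \]
By Lemma~\ref{lemma:modes}, Part~\ref{modes.3}, and It\^o's formula, the positive process $G=e^{\lambda}|J^{K_j}|$ satisfies $\d G=G\,v\cdot\d X$ on $[\tau_j,\tau_{j+1})$. So $M_s/M_{\tau_j}=G_s/G_{\tau_j}$ on that interval. Multiplying over $j$ and using the continuity of $M$ and $\lambda$, we obtain
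\[ (\ast)\qquad M_T=L^\sigma_T\,\Pi\qquad\text{on }\{\nu<\infty\}=\{\tau_\infty>T\}. \]

For $n\ge1$, define
\[ \theta_n=T\wedge\tau_n\wedge\inf\Big\{s\ \Big|\ \int_0^s|v|^2\,\d r\ge n\Big\},\qquad
F_n=\Big\{\tau_n>T,\ \int_0^T|v|^2\,\d r<n\Big\}. \]
Each $V_j$ is bounded, so the events $F_n$ increase to $\{\nu<\infty\}$. On $F_n$, we have $\theta_n=T$. By the theorems of Novikov and Girsanov, $\Q_n=M_{\theta_n}\cdot\Q$ is a probability under which
\[ w^n=X-\int_0^{\cdot\wedge\theta_n}v\,\d r \]
is a Brownian motion in our filtration. In particular, $w^n$ is independent of $\xi$. The law of $\xi$ is unchanged, as $M_0=1$. Thus $(w^n,\xi)$ has law $\P_1$ under $\Q_n$.

We claim that $X^\sigma(w^n,\xi)=X$ on $[0,T]$, almost surely on $F_n$. Run nature's recursion in the scenario $(w^n,\xi)$ against the control $u=\sigma(X)$. Suppose it has reproduced $\tau_j\le T$, $K_j$ and $X|_{[0,\tau_j]}$, as it does for $j=0$. By the definition of $w^n$, the path $X$ solves \eqref{eq:plan} on $[\tau_j,\tau_{j+1}\wedge T]$. By uniqueness, the plan $y^j$ equals $X$ there. So, if $\tau_{j+1}\le T$, nature's next review takes place at $\tau_{j+1}$ and selects $K_{j+1}$. Otherwise, there is no further review up to time $T$. As $\nu<\infty$, induction gives $\Phi((w^n,\xi),\sigma(X))=X$ on $[0,T]$. The claim now follows from Lemma~\ref{lemma:inert}.

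Let $A$ be a Borel set of continuous paths on $[0,T]$. By the claim and $(\ast)$,
\[ \P_1\big(X^\sigma|_{[0,T]}\in A\big)\ \ge\ \Q_n\big(F_n\cap\{X|_{[0,T]}\in A\}\big)
=\E_\Q\big[L^\sigma_T\,\Pi\,1_{F_n}\,1_A(X|_{[0,T]})\big]. \]
Let $n\to\infty$, and integrate over $\xi$ by means of Proposition~\ref{prop:balance}. This yields
\[ \P_1\big(X^\sigma|_{[0,T]}\in A\big)\ \ge\ \E_\W\big[L^\sigma_T\,1_A\big]. \]
The right-hand side is a probability measure in $A$. Hence, equality holds for all $A$, and the lifetime of $X^\sigma$ almost surely exceeds $T$. As $T$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Section~\ref{sec:games}}

\begin{proof}[Proof of Lemma~\ref{lemma:choices}]
Assign to each move $N$ at time $t$ a set $G(N)\subsetneq\A^i$, and let
\[ c=\{(\omega,f)\mid f^i(t)\in G(N_t(\omega,f))\}. \]
The nodes contained in $c$ are the singletons in $c$ and the moves $N_r(\omega,f)$ with $(\omega,f)\in c$ and $r>t$. Indeed, within a move at a time $r\le t$, the action $f^i(t)$ can be changed to one outside $G(N_t(\omega,f))$. If $N'$ is a node contained in $c$ and $(\omega,f)\in N'$, it follows that
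\[ {\uparrow}N'\setminus{\downarrow}c=\{N_r(\omega,f)\mid r\le t\}={\uparrow}N_t(\omega,f). \]
Hence, $P(c)$ is the set of moves $N$ at time $t$ with $G(N)\neq\emptyset$.

The first claim is the case where $G(N)=\{a\}$ on $H^i_t(y)$ and $G(N)=\emptyset$ elsewhere. The reference choices and the choice $c$ of the second claim are of the above form, with $G(N)\ne\emptyset$ throughout. So they are non-redundant, complete, and available at exactly the random moves at time $t$. If $c'$ is the reference choice given by a Borel set $G$, then $c\cap c'$ is again of the above form, and
\[ \mathsf N_t(f)^{-1}\big(P(c\cap c')\big)=\{\omega\mid s^i_t(Y^i_t(\omega,f))\in G\}. \]
This event belongs to the $\sigma$-algebra generated by $Y^i_t(\cdot,f)$, which is the definition of adaptedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
(Ad \ref{game.1}):~ For $x\in\hC$, let $\alpha(x)$ be the action path equal to $f_0$ on $[0,t)$ and to $\alpha^s(\omega_0,x)$ on $[t,\infty)$. An outcome $(\omega,f)$ has the required properties iff $f=\alpha(X(\omega,f))$. The map $\sigma(x)=\mu(\omega_0,x,\alpha(x))$ is a feedback law. Let $x^*=X^\sigma(\omega_1)$.

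If $f=\alpha(X(\omega,f))$, then $X(\omega,f)$ solves $x=\Phi(\omega_1,\sigma(x))$. Hence, $X(\omega,f)=x^*$ and $f=\alpha(x^*)$. Conversely, let $f=\alpha(x^*)$. Then $x^*$ solves $x=\Phi(\omega_1,\mu(\omega_0,x,f))$. Hence, $X(\omega,f)=x^*$ and $f=\alpha(X(\omega,f))$.\smallskip

(Ad \ref{game.2}):~ For $t=0$, the above shows that $X^s(\omega)=X^{\sigma^s_{\omega_0}}(\omega_1)$ and $f^s=\alpha^s(\omega_0,X^s)$. The remaining claims follow from Theorem~\ref{thm:main}, Parts~\ref{main.2} and~\ref{main.3}, and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of the claim in Example~\ref{ex:hidden}]
Apply Subsection~\ref{subs:likelihood} in the dimension of $(B^0,x)$. Define the pathwise integral at time $t$ to be $\lambda_t+\frac12\int_0^t|u|^2\,\d r$ if the history at $t$ is regular, and $0$ otherwise. It is non-anticipating, and it is Borel by the proof of Theorem~\ref{thm:main}, Part~\ref{main.2}. Use it, row by row, to define the Picard iterates of the state equation for all $(\omega_0,x,f)$. Let $Z$ be their coordinatewise upper limit, with infinite values replaced by $0$.

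Then $Z$ is non-anticipating. It is jointly measurable in $(t,\omega_0,x)$ when $f$ is fixed, and also when $f$ is a jointly measurable function of $(t,\omega_0,x)$. Suppose that this action process is progressively measurable for a filtration in which $(B^0,x)$ is a Brownian motion under $\P_0\otimes\W$. By Lemma~\ref{lemma:likelihood}, the iterates are almost surely the usual Picard iterates. These converge almost surely, locally uniformly, to the solution of the state equation. As $\P^s$ is locally equivalent to $\P_0\otimes\W$, $Z$ solves the equation under $\P^s$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
(Ad sufficiency):~ Fix $a_0\in\A$. Let $\vartheta(a)$ be the image of $b(a)-b(a_0)$ under the pseudo-inverse of $\Gamma^{1/2}$. Then $\vartheta$ is bounded and Borel, and $b(a)=b(a_0)+\Gamma^{1/2}\vartheta(a)$. Take the game data of Example~\ref{ex:standard} with drift $\vartheta(\bar f(t))$ and signal $\tilde X$, and let all agents observe the past of $X_t=b(a_0)t+\Gamma^{1/2}\tilde X_t$. All claims follow from Theorem~\ref{thm:game}.\smallskip

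(Ad necessity):~ Suppose the condition fails. We first find $a,a'\in\A$ and a measurable set $A\subseteq\hC$, with membership determined by $x|_{[0,t]}$ for every $t>0$, that has probability one under the Brownian law for $a$ and probability zero under that for $a'$.

If $\Gamma(a)\neq\Gamma(a')$, choose $e\in\R^d$ with $e\cdot\Gamma(a)e\neq e\cdot\Gamma(a')e$. By the law of the iterated logarithm, we may take
\[ A=\Big\{x\ \Big|\ \limsup_{t\downarrow0}\frac{e\cdot x_t}{\sqrt{2t\log\log(1/t)}}=\sqrt{e\cdot\Gamma(a)e}\Big\}. \]
If $\Gamma$ is constant and $b(a)-b(a')$ is not in its range, choose $e\in\ker\Gamma$ with $e\cdot b(a)\neq e\cdot b(a')$. Then we may take $A=\{x\mid\lim_{t\downarrow0}e\cdot x_t/t=e\cdot b(a)\}$.

Consider the profile that prescribes $a$ at time $0$ and, at every $t>0$, prescribes $a$ if the signal belongs to $A$ and $a'$ otherwise. Let $f$ be constantly $a$. Let $f'$ equal $a$ at time $0$ and $a'$ afterwards. If (b) holds, then almost surely $X(\omega,f)\in A$ and $X(\omega,f')\notin A$. In every such scenario, both $f$ and $f'$ follow the profile. Hence, (a) fails.
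\end{proof}

\end{document}
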